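# Bouncing-Ball Resonances and Their Mode Indices in a Stadium-shaped Microcavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the TM resonances of a dielectric stadium at high frequency, for any length of the straight sides and any refractive index $n>\sqrt3$. We prove that the resonance band ends at the Fabry–Perot loss rate, up to an error $O(1/\mathrm{Re}\,k)$, and that states near this edge concentrate on bouncing-ball orbits. These states carry two mode indices although the rays are chaotic. For a set of integers $q$ of density one, we determine all resonances within distance $O(1/q)$ of the $q$th Fabry–Perot point. There is one simple resonance for each $m=1,2,\dots$, and its pattern converges in $L^2$ to a separated mode of the rectangle.

## I. Introduction

The dielectric stadium is a standard model of a microcavity with chaotic rays. Lee, Kurdoglyan, Rim and Kim [1] computed its 33 resonances with $8<n\,\mathrm{Re}\,k<11$ for $n=2$ and unit radius, and sorted them into classes by their patterns. They related the high $Q$ classes to long-lived rays and found that the lossiest class is of bouncing-ball type. Since the rays are chaotic, they did not expect mode indices to exist. Schomerus, Wiersig and Main [2] later observed regular bands of short-lived resonances at higher frequency. Both studies are numerical.

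Rigorous results locating the resonance band concern smooth, strictly convex cavities [3,4]. In particular, Galkowski [4] bounds $\mathrm{Im}\,k$ by ray averages of the Fresnel loss, with an error $o(1)$. The stadium has flat sides and curvature jumps, so it is not covered.

For the closed stadium, separated bouncing-ball modes have long been predicted [5]. Hassell [6] disproved quantum unique ergodicity for almost every length. Li and Zworski [7] recently obtained eigenfunctions concentrating in the rectangle for almost every horizontal stretching. They do not assert convergence of individual eigenfunctions to a separated mode.

In this paper we turn the bouncing-ball class of [1] into a theorem with exact mode indices. For every stadium with radius $1$, straight sides of length $2a$ and $n>\sqrt3$, and for a density-one set of $q$, there are simple resonances

$$k_{q,m}=\frac{\pi q}{2n}-\frac{i}{2n}\ln\frac{n+1}{n-1}+\frac{\pi m^2}{4na^2q}+o(1/q),\qquad m=1,2,\dots \tag{1}$$

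There are no others nearby, and the patterns converge. No value of $a$ is excluded. For the high $Q$ resonances we prove only a relation between loss and boundary pattern, and we do not assign them indices.

The tools come from several sources. Complex scaling up to a convex boundary is due to Hargé and Lebeau and to Sjöstrand and Zworski [8]. Rellich–Morawetz multipliers were applied to transmission problems in [9] and to the stadium wings in [10]. Our use of a moving junction is modelled on Hassell's variation of the length [6].

Section II derives a boundary relation for outgoing waves. Section III states the theorems and locates the band edge. Sections IV and V treat the junctions of the sides with the arcs, and Sec. VI completes the classification. Section VII discusses rays and the data of [1], and Sec. VIII is a summary.

## II. Complex Scaling Method

The cavity is $\Omega=\{\rho<1\}$, where $\rho^2=y^2+(|x|-a)_+^2$. Its boundary $\Gamma$ has arclength parametrization $\mathbf r(s)$, tangent $\tau$, outward normal $\nu$ and curvature $\kappa\in\{0,1\}$. Put

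$$K=nk,\qquad k_0=\mathrm{Re}\,k,\qquad \lambda=nk_0,\qquad \beta'=-2\,\mathrm{Im}\,K .$$

Throughout, $|\mathrm{Im}\,k|\le D$ with $D$ fixed but arbitrary, and $\lambda$ is large. Constants may depend on $a,n,D$. Norms are $L^2$ norms.

An *outgoing solution with source $f$* is a solution of

$$u(\mathbf r)=-\frac i4\int_\Omega H_0^{(1)}(k|\mathbf r-\mathbf r'|)\,\big[f-(n^2-1)k^2u\big](\mathbf r')\,d\mathbf r' . \tag{2}$$

It is $C^1$ in the plane, and it solves $(\Delta+K^2)u=f$ inside and $(\Delta+k^2)u=0$ outside. Resonances are the $k$ for which (2) has a nonzero solution with $f=0$. Their multiplicities are those of this analytic Fredholm family on $L^2(\Omega)$.

Our sources are smooth and supported in $|x|<a$. The Newtonian potential of a $C^{0,\alpha}$ density on a $C^{1,\alpha}$ domain is $C^{2,\alpha}$ up to the boundary [11], so $u|_\Omega\in C^2(\overline\Omega)$.

On $\Gamma$ we write

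$$U=u,\quad N=\frac{\partial_\nu u}{k_0},\quad T=\frac{\partial_su}{k_0},\quad W=\frac{\partial_\nu u-iku}{k_0},\quad d=\|T\|+\|W\|+\frac{\|U\|}{\lambda}. \tag{3}$$

Let $p=-ik_0^{-1}\partial_s$ and $c(p)=\sqrt{1-p^2}$, with $c=i\sqrt{p^2-1}$ for $|p|>1$. Let $\|h\|_\pm=\|(1+p^2)^{\pm1/4}h\|$.

**Lemma 1.** For $0<\varepsilon<1/2$,

$$W=i(c(p)-1)U+R_1+R_2,\qquad \|R_1\|\lesssim\varepsilon^{1/2}d,\qquad \|R_2\|_+\le C_\varepsilon\frac{d+\|U\|}{\lambda}, \tag{4}$$

where $R_1$ contains only frequencies with $|1-p^2|<\varepsilon^2$. On each straight side, $k_0W=\partial_x^2H$ with $\|H\|\lesssim(d+\|U\|)/\lambda$.

*Proof. Step 1: scaling.* Let $\zeta=e^{i\pi/4}$ and $J=1+\zeta\kappa t$ for $t\ge0$. By convexity, $(\mathbf r(s)-\mathbf r')\cdot\nu\ge0$ for $\mathbf r'\in\Omega$. Hence the squared complex distance from $\mathbf r(s)+\zeta t\nu$ to $\mathbf r'$ lies in the closed first quadrant and has modulus $\gtrsim|\mathbf r(s)-\mathbf r'|^2+t^2$.

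So (2) defines $v(s,t)=u(\mathbf r(s)+\zeta t\nu)$. It decays exponentially in $t$, and $v$, $v_t$, $J^{-1}v_s$ are continuous up to $t=0$. The Helmholtz equation becomes

$$\mathsf Q(v,w):=\iint\big(\zeta^{-1}Jv_tw_t+\zeta J^{-1}v_sw_s-\zeta k^2Jvw\big)\,ds\,dt=-k_0\int N\,w(s,0)\,ds . \tag{5}$$

The function $b=v-Ue^{ik\zeta t}$ vanishes at $t=0$. An integration by parts in $t$ gives

$$\mathsf Q(b,w)=-k_0\int W w(s,0)\,ds-\zeta\iint e^{ik\zeta t}\big(J^{-1}U_sw_s-ik\kappa Uw\big). \tag{6}$$

The last term is $O(\lambda d\,|w|_*)$, where $|w|_*^2=\lambda\iint e^{-k_0t/2}(|w|^2+\lambda^{-2}|w_s|^2)$.

*Step 2: energy.* Put $E=\iint\big[(1+\kappa t)|b_t|^2+\lambda^2\kappa t|b|^2\big]$, so that $\|b(\cdot,t)\|^2\le tE$. Divide (6) by $\zeta$. The imaginary part with $w=\bar b$ gives

$$E\lesssim\lambda\|b\|^2+\lambda d|b|_* .$$

The real part with $w=e^{-\delta k_0t}\bar b$ gives, for each fixed $\delta>0$,

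$$\iint e^{-\delta k_0t}(1+t)^{-1}|b_s|^2\le C_\delta(E+\lambda d|b|_*). \tag{7}$$

Therefore $|b|_*^2\lesssim E/\lambda+d^2$, and

$$E\lesssim\lambda(\|b\|^2+d^2). \tag{8}$$

*Step 3: the norm of $b$.* On the arcs, splitting at $t=\lambda^{-2/3}$ gives $\iint|b|^2\lesssim\lambda^{-4/3}E$. On the upper side let $\hat b(x,\mu)=\int_0^\infty b\sin\mu t\,dt$. Frequencies $\mu\ge L\lambda^{1/2}$ contribute $O(E/L^2\lambda)$ to $\|b\|^2$.

For smaller $\mu$, put $\xi=(k^2+i\mu^2)^{1/2}=k+O_L(1)$. For $|x_0|<a$ use the test function

$$w=\chi(s)\,e^{i\xi|x-x_0|}\sin\big(\mu(y-1)/\zeta\big),\qquad (x,y)=\mathbf r(s)+\zeta t\nu .$$

On the right and left arcs, $|x-x_0|$ means $\pm(x-x_0)$. The cutoff $\chi$ equals $1$ on the side. It falls to zero where the arclength $\alpha$ from a junction is between $\alpha_0/2$ and $\alpha_0=\lambda^{-1/3}$.

On the right arc $x=a+J\sin\alpha$ and $y=J\cos\alpha$. Thus, on either arc,

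$$|w|+\lambda^{-1}|J^{-1}w_s|\le C_L\,\mu(t+\alpha_0^2)\,e^{-c\lambda\alpha t}.$$

Apart from the cutoff, $w$ solves the scaled equation with source $2i\xi\,\delta(x-x_0)\sin\mu t$. The commutator with $\chi$ has norm $O_L(\lambda\mu\alpha_0^{5/2})$. Since $w(s,0)=0$ on the side, we also have $\|w(\cdot,0)\|+|w|_*=O_L(\mu\alpha_0^{5/2})$. Equation (6) now yields

$$|\hat b(x_0,\mu)|\le C_L\,\mu\lambda^{-5/6}(d+\|b\|).$$

The lower side is treated in the same way. Integrating in $x_0$ and $\mu$,

$$\|b\|^2\le C(L^{-2}\lambda^{-1}+\lambda^{-4/3})E+C_L\lambda^{-1/6}(d^2+\|b\|^2).$$

Choose $L$ large, and then $\lambda$ large. Together with (8) this proves $E\lesssim\lambda d^2$.

*Step 4: the boundary relation.* Let $\Pi$ project on $|1-p^2|<\varepsilon^2$. Let $c_\varepsilon=\varepsilon$ on this window and $c_\varepsilon=c$ elsewhere. For a trigonometric polynomial $h$, insert $w=e^{ik_0\zeta tc_\varepsilon(p)}h$ in (5).

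Write $\mathsf Q=\mathsf Q_0+\mathsf Q_1$, where $\mathsf Q_0$ has $J=1$ and $k=k_0$. Then

$$\mathsf Q_0(v,w)=-ik_0\int(c_\varepsilon U)h-\zeta k_0^2\iint \Pi v\,(1-p^2-\varepsilon^2)w .$$

We have $\|\Pi U\|\lesssim\|T\|$, and so $\|\Pi v(\cdot,t)\|\lesssim d(1+\lambda t)^{1/2}$. The last integral term is therefore $O(\lambda\varepsilon^{1/2}d\|\Pi h\|)$. Also $\|(c_\varepsilon-c)U\|\lesssim\varepsilon d$. These two terms make up $R_1$.

For the rest,

$$|\mathsf Q_1|\lesssim\iint\big[t|\nabla v||\nabla w|+(\lambda^2t+\lambda)|v||w|\big].$$

With the weight $\omega=e^{-\varepsilon k_0t/4}$, Eq. (7), Step 3 and Parseval's identity give

$$\|\omega\nabla v\|+\lambda\|\omega v\|\le C_\varepsilon\lambda^{1/2}(d+\|U\|),\qquad \|\omega^{-1}t\nabla w\|+\|\omega^{-1}(1+\lambda t)w\|\le C_\varepsilon\lambda^{-1/2}\|h\|_- .$$

By duality this proves (4). The term $(k/k_0-1)U$ is absorbed in $R_2$.

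Finally, on a straight side, multiply the scaled equation by $\zeta e^{ik\zeta t}$ and integrate in $t$. This gives $k_0W=\partial_x^2H$ with $H=\zeta\int_0^\infty e^{ik\zeta t}v\,dt$, which has the stated bound. ∎

Inside the cavity we use three identities, all consequences of the divergence theorem. Let $f=(\Delta+K^2)u$ and $\mathcal L(u)=|\nabla u|^2-\mathrm{Re}(K^2)|u|^2$. For a real weight $h$ and a real Lipschitz vector field $Z$,

$$\int_\Gamma h\,\mathrm{Im}(\bar u\partial_\nu u)=\int_\Omega\big[\nabla h\cdot\mathrm{Im}(\bar u\nabla u)+\lambda\beta'h|u|^2+h\,\mathrm{Im}(\bar uf)\big], \tag{9}$$

$$\int_\Omega h\mathcal L=\int_\Gamma\big[h\,\mathrm{Re}(\bar u\partial_\nu u)-\tfrac12\partial_\nu h|u|^2\big]+\int_\Omega\big[\tfrac12\Delta h|u|^2-h\,\mathrm{Re}(\bar uf)\big], \tag{10}$$

$$\int_\Gamma\big[2\mathrm{Re}(Z\cdot\nabla\bar u\,\partial_\nu u)-Z\cdot\nu\,\mathcal L\big]=\int_\Omega\big[2\mathrm{Re}\,DZ(\nabla u,\nabla\bar u)-\mathcal L\,\mathrm{div}Z+2\lambda\beta'Z\cdot\mathrm{Im}(\bar u\nabla u)+2\mathrm{Re}(fZ\cdot\nabla\bar u)\big]. \tag{11}$$

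**Lemma 2.** Let $\mathcal N=\|u\|+\|f\|/\lambda$, and let $\Pi_\infty$ project on $|p|\ge2n$. An outgoing solution satisfies

$$\lambda^{-1}\|\nabla u\|+\|U\|+d\lesssim\mathcal N,\qquad \|\Pi_\infty T\|_++\|\Pi_\infty W\|_+\lesssim\lambda^{-1/2}\mathcal N. \tag{12}$$

*Proof.* Put $\mathcal N_1=\mathcal N+\|\nabla u\|/\lambda$. Repeat Step 4 in the real interior coordinates $\mathbf r(s)-t\nu$, where $J=1-\kappa t$. Use $w=e^{-k_0t\sqrt{p^2-n^2}}\,\Pi_\infty h$, cut off before $t=1/2$. The errors are $O(\lambda^{1/2}\mathcal N_1\|h\|_-)$, so

$$\|\Pi_\infty(N-\sqrt{p^2-n^2}\,U)\|_+\lesssim\lambda^{-1/2}\mathcal N_1 .$$

On these frequencies (4) gives $N\approx-\sqrt{p^2-1}\,U$, with the opposite sign. Hence

$$\|\Pi_\infty T\|_++\|\Pi_\infty W\|_+\lesssim\lambda^{-1/2}\mathcal N_1+\lambda^{-1}(d+\|U\|).$$

Using (4) on the other frequencies, we get $d\lesssim\|U\|+\lambda^{-1/2}\mathcal N_1$.

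Next, (11) with $Z=\rho\nabla\rho$ gives $\|N\|^2-\|T\|^2+n^2\|U\|^2\lesssim\mathcal N_1^2+\lambda^{-2}\|U\|^2$. Since $|c|^2-p^2+1\ge0$, Eq. (4) bounds the left side below by

$$(n^2-1)\|U\|^2-(C\varepsilon^{1/2}+C_\varepsilon/\lambda)(d+\|U\|)^2 .$$

Thus $\|U\|\lesssim\mathcal N_1$. Finally, (10) with $h=1$ gives $\mathcal N_1\lesssim\mathcal N$. ∎

Call a weight *slow* if its derivatives of order $j\le2$ are $O(\lambda^{j/2})$. By (10) and (12), $\int h\mathcal L(u)=O(\lambda\mathcal N^2)$ for slow $h$.

## III. Resonances at the Edge of the Band

From now on $n>\sqrt3$. The slab $|y|<1$ has the Fabry–Perot resonances and modes

$$k_q=\frac{\pi q}{2n}-i\gamma,\qquad \gamma=\frac1{2n}\ln\frac{n+1}{n-1},\qquad Y_q(y)=e^{iK_qy}+(-1)^qe^{-iK_qy}, \tag{13}$$

where $K_q=nk_q$. They satisfy $(n-1)e^{2iK_q}=(-1)^q(n+1)$ and $Y_q'(1)=ik_qY_q(1)$. Put $\beta=2n\gamma$. Let $\psi_m(x)=a^{-1/2}\sin\frac{m\pi(x+a)}{2a}$ for $|x|<a$, and $\psi_m=0$ otherwise.

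**Theorem 1.** Fix $a>0$ and $D$. Let $k$ be a resonance with $-D\le\mathrm{Im}\,k<0$ and $\mathrm{Re}\,k$ large, and let its state satisfy $\|u\|_{L^2(\Omega)}=1$. Then:

(i) $2n^2|\mathrm{Im}\,k|=\int_\Gamma\bar U\sqrt{(1-p^2)_+}\,U\,ds+o(1)$ as $\mathrm{Re}\,k\to\infty$.

(ii) $\mathrm{Im}\,k\ge-\gamma-C/\mathrm{Re}\,k$.

(iii) If $\mathrm{Im}\,k\le-\gamma/2$, then

$$\frac{\|\partial_xu\|^2}{(\mathrm{Re}\,k)^2}+\int_\Gamma|\nu_x||u|^2\,ds\le C\Big(|\mathrm{Im}\,k+\gamma|+\frac1{\mathrm{Re}\,k}\Big).$$

**Theorem 2.** For every $a>0$ there is a set $\mathcal Q\subset\mathbb N$ of density one with the following property. For each $M\ge1$ and all large $q\in\mathcal Q$, the disc

$$|k-k_q|\le\frac{\pi(M^2+M)}{4na^2q}$$

contains exactly $M$ resonances $k_{q,1},\dots,k_{q,M}$, and all are simple. For fixed $m$ and $q\to\infty$ in $\mathcal Q$, they obey (1). Suitably normalized, their states satisfy

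$$\|u_{q,m}-\psi_m(x)Y_q(y)\|_{L^2(\Omega)}\to0 .$$

In particular, the edge $-\gamma$ in Theorem 1(ii) is sharp.

Part (i) of Theorem 1 follows at once from (9) with $h=1$, (4) and (12). For part (ii) we need a multiplier that loses nothing on vertical rays.

Let $g$ be $\cosh\beta\rho$, convolved in $x$ with an even nonnegative mollifier of width $\lambda^{-1/2}$. Put

$$Z=\nabla g/\beta,\qquad \mathcal H=\beta gI-DZ,\qquad g_1=2\beta g-\mathrm{div}Z,\qquad \mathsf Mu=Z\cdot\nabla u-i\lambda gu .$$

Before mollification, $\mathcal H$ has eigenvalue $0$ along $\nabla\rho$. Its other eigenvalue is $\beta\cosh\beta\rho$ in the rectangle and $\beta\cosh\beta\rho-\rho^{-1}\sinh\beta\rho\ge0$ in the wings. Convolution preserves positivity. So $\mathcal H\ge0$, and $\mathcal H(\nabla u)\ge\beta|u_x|^2$ for $|x|\le a/2$.

The weights $g$ and $g_1$ are slow. On $\Gamma$,

$$g=\cosh\beta+O(\lambda^{-1}),\qquad Z\cdot\nu=\sinh\beta+O(\lambda^{-1}),\qquad Z\cdot\tau=O(\lambda^{-1/2}).$$

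Indeed, mollification changes $g$ and $g_y$ by $O(\lambda^{-1})$. It changes $g_x$ by $O(\lambda^{-1})$ too, except within $\lambda^{-1/2}$ of $x=\pm a$. There both the change and $\nu_x$ are $O(\lambda^{-1/2})$.

Define

$$e(u)=g|u|^2-\lambda^{-1}Z\cdot\mathrm{Im}(\bar u\nabla u),\qquad \tilde e(u)=e(u)+\tfrac12g\big(\lambda^{-2}|\nabla u|^2-|u|^2\big).$$

Since $|Z|\le(\tanh\beta+o(1))g$, we have $\tilde e(u)\asymp|u|^2+\lambda^{-2}|\nabla u|^2$ pointwise.

Subtract $2\lambda$ times (9), with $h=g$, from (11). The result is the exact identity

$$\mathcal B(u)+2\int\mathcal H(\nabla u)+2\lambda^2(\beta'-\beta)\int e(u)=\int\Big[g_1\mathcal L-\tfrac12\beta\beta'^2g|u|^2+2\mathrm{Re}(f\,\overline{\mathsf Mu})\Big]. \tag{14}$$

Its boundary term is

$$\mathcal B(u)=\int_\Gamma\big[2\mathrm{Re}(Z\cdot\nabla\bar u\,\partial_\nu u)-Z\cdot\nu\,\mathcal L-2\lambda g\,\mathrm{Im}(\bar u\partial_\nu u)\big].$$

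Using $\coth\beta=(n^2+1)/2n$, we find

$$\mathcal B(u)=k_0^2\sinh\beta\int_\Gamma\big[|W|^2-|T|^2-(n^2-1)\mathrm{Im}(\bar UW)\big]+\mathcal B_1(u). \tag{15}$$

The remainder $\mathcal B_1$ consists of quadratic terms in $U,N,T$ with coefficients $O(\lambda)$, and a term $\mathrm{Re}(\bar TN)$ with coefficient $O(\lambda^{3/2})$.

**Lemma 3.** Every outgoing solution satisfies, with some $c>0$,

$$c\lambda^2d^2+2\int\mathcal H(\nabla u)+2\lambda^2(\beta'-\beta)\int\tilde e(u)\lesssim\lambda\mathcal N(\mathcal N+\|f\|). \tag{16}$$

*Proof.* For $W=i(c(p)-1)U$, the integral in (15) is a Fourier multiplier form in $U$. Its symbol is

$$(1-c(p))\,(n^2-1-2c(p))\quad\text{for }|p|\le1,\qquad n^2-1\quad\text{for }|p|>1 .$$

Because $n^2>3$, this symbol is $\gtrsim\min(p^2,1)$.

The remainders in (4) change the integral by at most $C\varepsilon^{1/2}d^2+C_\varepsilon\mathcal N^2/\lambda$. Here we use $|\int\bar UR_1|\le\|\Pi U\|\|R_1\|\lesssim\varepsilon^{1/2}d^2$. By (4) and (12),

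$$d^2\lesssim\int\bar U\min(p^2,1)U+\varepsilon d^2+C_\varepsilon\mathcal N^2/\lambda .$$

Also $|\mathcal B_1|\lesssim\lambda^{3/2}d\,\mathcal N+\lambda\mathcal N^2$. Fixing $\varepsilon$ small gives $\mathcal B\ge c\lambda^2d^2-C\lambda\mathcal N^2$.

The term $\int g_1\mathcal L$ is $O(\lambda\mathcal N^2)$, and so is the cost of replacing $e$ by $\tilde e$ in (14). The source term is $O(\lambda\mathcal N\|f\|)$. ∎

With $f=0$, Eq. (16) gives $\beta'-\beta\lesssim1/\lambda$. This is Theorem 1(ii).

## IV. Patterns near the Junctions

Near the right junction we use the variable $X=\lambda^{1/2}(x-a)$. Write $\langle X\rangle=(1+X^2)^{1/2}$ and $\delta=|\beta'-\beta|+1/\lambda$.

**Lemma 4.** Let $u$ be outgoing, with $\|u\|\le1$, $\|f\|+\|f_x\|\lesssim1$ and $\beta'\ge\beta/2$. Then

$$\lambda^{-2}\|u_x\|^2+\lambda^{-4}\|\nabla u_x\|^2+\int_\Gamma|\nu_x||U|^2\lesssim\delta. \tag{17}$$

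If moreover $\delta\lesssim1/\lambda$, then

$$\iint_\Omega\big(\langle X\rangle^{-2}|u_X|^2+\langle X\rangle^{-4}|u|^2+\mathbf 1_{X>0}|u|^2\big)\,dX\,dy\lesssim1. \tag{18}$$

Theorem 1(iii) is contained in (17).

*Proof. Step 1: bounds for $u_x$.* Put $S=\delta+\int_\Gamma|\nu_x||U|^2$, so that $\lambda^{-1}\le S\lesssim1$. Lemmas 2 and 3 give

$$\|T\|_+^2+\|W\|_+^2+\lambda^{-2}\int\mathcal H(\nabla u)\lesssim\delta .$$

A function $h$ with $|h|+|h_s|/\lambda\le1$ is a uniformly bounded multiplier for $\|\cdot\|_\pm$, by interpolation and duality.

On $\Gamma$ we have $u_x=ik\nu_xU+k_0(\nu_xW+\tau_xT)$. Eliminating the second normal derivative by the interior equation gives

$$\partial_\nu u_x-iku_x=-(n^2-1)k^2\nu_xU+k_0(\tau_xW_s-\nu_xT_s-ik\nu_xW)-\kappa u_x. \tag{19}$$

Hence $\|u_x\|_++\lambda^{-1}\|\partial_\nu u_x\|_-\lesssim\lambda S^{1/2}$. Apply (9) and (10) to $u_x$, with $h=1$. Since $\beta'\ge\beta/2$, they give $\|u_x\|+\lambda^{-1}\|\nabla u_x\|\lesssim\lambda S^{1/2}$. They also give $\int h\mathcal L(u_x)=O(\lambda^3S)$ for slow $h$.

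*Step 2: a virial identity.* Let $\phi(x)$ be real, with $|\phi^{(j)}|\lesssim\lambda^{j/2}$ for $j\le5$. Put $w=\phi u_x+\frac12\phi'u$. By Step 1,

$$\|w\|+\lambda^{-1}\|\nabla w\|+\|w\|_++\lambda^{-1}\big(\|\partial_\nu w\|_-+\|\partial_sw\|_-\big)\lesssim\lambda S^{1/2}. \tag{20}$$

Its source is

$$f_w=(\Delta+K^2)w=2(\phi'u_x)_x+\tfrac12\phi'''u+\phi f_x+\tfrac12\phi'f,$$

so $\|f_w\|\lesssim\lambda^{5/2}S^{1/2}$.

Identity (14) holds for arbitrary functions. We polarize it, linearly in $w$ and antilinearly in $u$, and take the imaginary part. Put $\mathcal R=\lambda^3(\delta S)^{1/2}$, so that $\mathcal R\ge\lambda^{5/2}S^{1/2}$.

The $\mathcal H$ term is $O(\mathcal R)$ by Cauchy–Schwarz. The $e$ term and the zeroth-order term are $O(\mathcal R)$ by (20). So is the $g_1\mathcal L$ term, by the polarized form of (10).

In (15), the remainder $\mathcal B_1$ and all terms containing the $T$ or $W$ of $u$ are $O(\mathcal R)$. The only term left is

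$$-\frac{(n^2-1)k_0\sinh\beta}{2i}\int_\Gamma\bar U(\partial_\nu w-ikw).$$

Insert (19), and integrate the terms $W_s$ and $T_s$ by parts. The derivative falls on $\bar U$ or on a coefficient, so only the first term of (19) survives. Thus

$$\mathrm{Im}\,\mathcal B(w,u)=-c_n\lambda^3\int_\Gamma\phi\nu_x|U|^2+O(\mathcal R),\qquad c_n=\frac{(n^2-1)^2\sinh\beta}{2n^3}.$$

The source terms are $\int(f_w\overline{\mathsf Mu}+\bar f\,\mathsf Mw)$. Those containing $f$ or $f_x$ are $O(\mathcal R)$. Integrate $2(\phi'u_x)_x$ by parts. The boundary term is $O(\mathcal R)$, and so is the commutator term, because $\|[\partial_x,\mathsf M]u\|\lesssim\lambda$.

Since $\mathrm{Im}(v\,\overline{\mathsf Mv})=\lambda e(v)$ for any $v$, the remaining source terms contribute $\lambda\int[-2\phi'e(u_x)+\frac12\phi'''e(u)]$. The bounds on $\int h\mathcal L$ allow us to replace $e$ by $\tilde e$. We obtain

$$\int\big[2\phi'\tilde e(u_x)-\tfrac12\phi'''\tilde e(u)\big]=c_n\lambda^2\int_\Gamma\phi\nu_x|U|^2+O\big(\lambda^2(\delta S)^{1/2}\big). \tag{21}$$

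Choose a fixed nondecreasing $\phi$ equal to $\mathrm{sgn}\,x$ for $|x|\ge a/2$. The left side of (21) is then

$$\lesssim\int_{|x|\le a/2}|u_x|^2+\lambda S\lesssim\lambda^2\delta .$$

So $S\lesssim\delta+(\delta S)^{1/2}$, which proves (17).

*Step 3: the local bound.* Now let $\delta\lesssim1/\lambda$, and use the measure $dX\,dy$. For a large fixed $R$, take

$$\frac{d\phi}{dX}=\eta^2,\qquad \eta=\big(1+(X/R-2)^2\big)^{-1/2}.$$

Then (21) reads $\int[\eta^2\tilde e(u_X)-\frac14(\eta^2)''\tilde e(u)]=O_R(1)$.

The density $\tilde e$ is a uniformly positive Hermitian form in $\mathbf u=(u,\nabla u/\lambda)$. Its coefficients have $X$-derivatives $O(\lambda^{-1/2})$, while $\int|\mathbf u|^2\lesssim\lambda^{1/2}$. Complete the square and integrate by parts in $X$. The coefficient terms and boundary terms are $O_R(1)$, so

$$c\|(\eta\mathbf u)_X\|^2+\tfrac12\int\eta^2(\ln\eta)''\,\tilde e(u)\le C_R .$$

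The factor $(\ln\eta)''$ is negative only for $R<X<3R$, where it is $O(R^{-2})$.

Let $\chi(X)$ vanish for $X\le R/2$, equal $1$ for $X\ge3R/4$, and satisfy $|\chi'|\lesssim1/R$. Apply (9) and (10) with $h=\chi^2$. The boundary terms are $O(1)$ by (17), since $\nu_x\gtrsim\lambda^{-1/2}$ on the support of $\chi$. Using $\mathrm{Im}(\bar uu_X)=\mathrm{Im}(\bar u(\eta u)_X)/\eta$, we get

$$\int\chi^2|\mathbf u|^2\le C_R+CR^{-2}\|(\eta u)_X\|^2,$$

with $C$ independent of $R$.

For large $R$, the last two inequalities bound both $\|(\eta\mathbf u)_X\|$ and $\|\chi\mathbf u\|$. They also bound the positive part of $\int\eta^2(\ln\eta)''\tilde e(u)$, whose weight is comparable to $\langle X\rangle^{-4}$ for $X\le3R/4$. This proves (18). ∎

## V. Limiting Model of a Junction

Let $\sigma=\pm1$. On the strip $\mathbb R\times(-1,1)$ consider

$$2iA_y+A_{XX}=0,\qquad A(X,-1)=\sigma e^{-iX_+^2}A(X,1). \tag{22}$$

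We require the norm

$$[\![A]\!]=\|\langle X\rangle^{-1}A_X\|+\|\langle X\rangle^{-2}A\|+\|\mathbf 1_{X>0}A\|+\|X_+^{1/2}A(\cdot,1)\|$$

to be finite. Locally $A\in L^2_yH^1_X$ and $A_y\in L^2_yH^{-1}_X$. So $A$ is continuous in $y$ with values in $L^2_{\rm loc}$, and its traces are locally bounded by $[\![A]\!]$.

The functions $e^{-i\pi jy/2}$ with $(-1)^j=\sigma$ form an orthogonal basis of $L^2(-1,1)$. The coefficients $A_j=\int Ae^{i\pi jy/2}dy$ satisfy $A_j''+\pi jA_j=0$ for $X<0$. For $j<0$ they are therefore multiples of $e^{\sqrt{\pi|j|}X}$ there.

Put $P=(\sqrt{\pi j})_{j\ge1}$, and let $\theta$ belong to the compact torus $\mathbb T^\infty=(\mathbb R/2\pi\mathbb Z)^{\mathbb N}$. A solution of (22) is a *standing state for $\theta$* if, for some $\vartheta\in\{0,\pi/2\}$ and all $X<0$,

$$A_j(X)=c_j\cos(P_jX+\theta_j-\vartheta)\quad(j\ge1),\qquad A_0=\text{const}. \tag{23}$$

Only indices with $(-1)^j=\sigma$ occur. Let $\mathcal E$ be the set of $\theta$ that admit a nonzero standing state for some $\sigma$. The phases produced by the stadium will be

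$$\theta(q)=a\sqrt{\pi q/2}\;P\pmod{2\pi}.$$

**Lemma 5.** Every set of integers of positive upper density contains a sequence $q\to\infty$ along which $\theta(q)\to\theta\notin\mathcal E$.

*Proof.* Choose a countable dense family of test functions $B_1,B_2,\dots$. Let $\mathcal E_C$ consist of the $\theta$ with a standing state such that $[\![A]\!]\le C$ and $|\int AB_l|\ge1$ for some $l\le C$. By weak compactness $\mathcal E_C$ is closed, and $\mathcal E=\bigcup_{C\in\mathbb N}\mathcal E_C$.

We claim that $\{t:\theta+tP\in\mathcal E_C\}$ has no accumulation point. Otherwise, after shifting $\theta$, there are $t_l\to0$, $t_l\ne0$, with corresponding states $A^l$ for $\theta+t_lP$. Passing to a subsequence, they have common $\sigma,\vartheta$ and converge weakly to a standing state $A\ne0$ for $\theta$.

The translate $\tilde A=A^l(X-t_l,y)$ has its junction at $X=t_l$. To the left of both junctions it satisfies (23) with the same phases as $A$. For a compactly supported cutoff $\chi(X)$, Eq. (22) gives

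$$\int\chi\,(1-e^{-i\Delta_l})\,A\overline{\tilde A}\,\Big|_{y=1}dX=-\frac i2\iint\chi'\big(A_X\overline{\tilde A}-A\overline{\tilde A}_X\big),\qquad \Delta_l=X_+^2-(X-t_l)_+^2 .$$

Take $\chi=1$ on $[-L,L]$, supported in $[-2L,2L]$, with $|\chi'|\lesssim1/L$. The left transition region contributes zero. Indeed, there $A_j$ and $\tilde A_j$ are multiples of the same real function, so every Wronskian vanishes. The right region contributes at most a constant times

$$\|\mathbf 1_{X>L}A\|\,[\![\tilde A]\!]+\|\mathbf 1_{X>L}\tilde A\|\,[\![A]\!],$$

which tends to zero as $L\to\infty$. Hence $\int(1-e^{-i\Delta_l})A\overline{\tilde A}|_{y=1}\,dX=0$.

Divide by $t_l$. The factor $(1-e^{-i\Delta_l})/t_l$ tends to $2iX_+$, is bounded by $2(X_++|t_l|)$, and vanishes for $X<-|t_l|$. The traces of $\tilde A$ converge weakly to that of $A$ in $L^2((-1,\infty),(1+X_+)dX)$. Therefore

$$\int X_+|A(X,1)|^2\,dX=0 .$$

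It follows that $A(X,-1)=\sigma A(X,1)$ for all $X$. So $A_j''+\pi jA_j=0$ on the whole line. Each $A_j$ is tempered and square integrable on $X>0$, so it vanishes. This contradicts $A\ne0$ and proves the claim.

Thus every orbit of the flow $\theta\mapsto\theta+tP$ meets $\mathcal E$ at countably many times. By Fubini's theorem, $\mathcal E$ is null for every flow-invariant probability measure.

Put $t_q=a\sqrt{\pi q/2}$. Since $t_{q+1}-t_q\to0$, every continuous function $h$ on the torus satisfies

$$\frac1{N}\sum_{q\le N}h(\theta(q))=\frac2{t_N^2}\int_0^{t_N}h(tP)\,t\,dt+o(1).$$

A fixed shift of $t$ changes the right side by $o(1)$. So all weak limits of these empirical measures are flow-invariant.

Given a set of positive upper density, take such a limit along integers $N$ that realize the upper density. It gives positive mass to the closed set of limit points of $\theta(q)$, with $q$ in the given set. One of these limit points therefore lies outside $\mathcal E$. ∎

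## VI. Classification of the Patterns

We use the spectral parameter $z=K^2-K_q^2$. For bounded $z$,

$$k=k_q+\frac{z}{n\pi q}+O(q^{-2}),\qquad \lambda=\frac{\pi q}2+O(1/q),\qquad \delta\lesssim1/\lambda .$$

**Lemma 6.** Let $q\to\infty$ with $\theta(q)\to\theta\notin\mathcal E$. Let $z_q\to z$ and $\omega_q\to\omega$, and fix $F\in C_c^\infty(-a,a)$. Suppose $u_q$ is outgoing at $z_q$, with source $\omega_qF(x)Y_q(y)$ and $\|u_q\|\le1$. Then along a subsequence

$$\|u_q-\psi(x)Y_q(y)\|_{L^2(\Omega)}\to0,\qquad \psi''+z\psi=\omega F,\quad\psi(\pm a)=0,$$

where $\psi$ is extended by zero outside $(-a,a)$.

*Proof.* It suffices to treat each of the four symmetry classes. Let $e_y=\pm1$ be the parity in $y$. Fix the parity of $q$ and put $\sigma=e_y(-1)^q$. When $\sigma=-1$ the source in this class vanishes, and we shall get $\psi=0$.

*Step 1: the rectangle.* For fixed $j$ with $(-1)^j=\sigma$, define

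$$\varphi_j(x)=\int_{-1}^1uY_{q-j}\,dy,\qquad \tilde\varphi_j=\varphi_j+2Y_{q-j}(1)H,$$

with $H$ from Lemma 1 on the upper side. Then $\|\tilde\varphi_j-\varphi_j\|\lesssim1/\lambda$. Integration by parts in $y$ gives

$$\tilde\varphi_j''+\Lambda_j\tilde\varphi_j=\int fY_{q-j}\,dy+2Y_{q-j}(1)\big[\Lambda_jH-i(k-k_{q-j})U\big], \tag{24}$$

where $\Lambda_j=K^2-K_{q-j}^2=\pi j\lambda+O(1)$. There are three cases.

- For $j=0$ we have $\Lambda_0=z_q$, and the bracket is $O(1/\lambda)$ in $L^2$. Also $\int Y_q^2\,dy=4(-1)^q+O(1/q)$. So $\tilde\varphi_0$ is bounded in $H^2(-a,a)$. A subsequence of $(-1)^q\tilde\varphi_0/4$ converges in $C^1$ to a solution $\psi$ of $\psi''+z\psi=\omega F$.
- For $j\ge1$ we have $\tilde\varphi_j''+\pi j\lambda\tilde\varphi_j=O(1)$ in $L^2$. Variation of constants gives $\tilde\varphi_j=c_j\cos(\sqrt{\pi j\lambda}\,x-\vartheta)+O(\lambda^{-1/2})$ uniformly, with bounded $c_j$. Here $\vartheta=0$ or $\pi/2$, according to the parity in $x$.
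- For $j\le-1$, up to $O(1/\lambda)$ in $L^2$, the function $\tilde\varphi_j$ is a sum of two exponentials decaying from $x=\pm a$ on the scale $\lambda^{-1/2}$. Their amplitudes are bounded by (18). So $\|\varphi_j\|\to0$.

*Step 2: the junction.* By (18), a subsequence of $ue^{-iK_qy}$ converges weakly in the variables $(X,y)$, locally, to a function $A$. Apply Green's formula to $u$ and $B(X,y)e^{-iK_qy}$, where $B$ is smooth in $y$, and is $C^{1,1}$ with compact support in $X$.

On the support of $B$, the boundary is $\pm y=1-X_+^2/2\lambda+O(\lambda^{-2})$. Moreover $\|W\|_{L^2(dX)}\lesssim\lambda^{-1/4}$ and $\|U\|_{L^2(dX)}\lesssim\lambda^{1/4}$ there. Using $(n-1)e^{2iK_q}=(-1)^q(n+1)$, we get

$$\iint ue^{-iK_qy}(B_{XX}-2iB_y)\,dX\,dy=-2i\int V_q\big[e^{iX_+^2/2}B(X,1)-\sigma e^{-iX_+^2/2}B(X,-1)\big]dX+o(1).$$

Here $V_q=\frac{n+1}{2n}e^{-iK_q}U$ on the upper boundary.

Test functions supported in $|y|<1$ give the differential equation in (22). General test functions show that

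$$e^{iX_+^2/2}V_q\to A(\cdot,1),\qquad \sigma e^{-iX_+^2/2}V_q\to A(\cdot,-1)$$

weakly, which gives the boundary condition. Equations (17) and (18) imply $[\![A]\!]<\infty$.

For $X<0$, the coefficient $A_j$ is the limit of $e_y\varphi_j/2$. Since $x=a+\lambda^{-1/2}X$, Step 1 shows that (23) holds, with $A_0=2\psi(a)$ when $\sigma=1$. As $\theta\notin\mathcal E$, we conclude that $A=0$. Hence $\psi(\pm a)=0$, and $\|\varphi_j\|\to0$ for every fixed $j\ne0$.

*Step 3: no mass is lost.* By (18), the mass in the wings is $O(\lambda^{-1/2})$. In the rectangle put

$$\mathcal A=\tfrac12\big(u+u_y/iK_q\big)e^{-iK_qy}.$$

Then $u=\mathcal A(x,y)e^{iK_qy}+e_y\mathcal A(x,-y)e^{-iK_qy}$. The Fourier coefficients $a_j=\int\mathcal Ae^{i\pi jy/2}dy$ equal $e_y\varphi_j/2+O(1/\lambda)$ in $L^2$.

We have $2iK_q\mathcal A_y=(f-z_qu-u_{xx})e^{-iK_qy}$, and (17) gives $\|u_x\|+\|\mathcal A_x\|\lesssim\lambda^{1/2}$. For $0<x<a$, let $\mathcal A^\varepsilon$ be the average of $\mathcal A$ over $[x-\varepsilon\lambda^{-1/2},x]$. It satisfies $\|\mathcal A-\mathcal A^\varepsilon\|\lesssim\varepsilon$ and $\|\partial_y\mathcal A^\varepsilon\|\lesssim1/\varepsilon$. Therefore

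$$\sum_{|j|>j_0}\|a_j\|^2\lesssim\varepsilon^2+\frac1{j_0\varepsilon^2},$$

uniformly in $q$. With Step 2, this gives $\mathcal A\to\psi(x)$ in $L^2$, which proves the lemma. ∎

*Proof of Theorem 2.* First take a sequence with $\theta(q)\to\theta\notin\mathcal E$, and put $z_m=(m\pi/2a)^2$. Lemma 6 with $\omega_q=0$ shows that bounded resonance parameters $z$ can accumulate only at the points $z_m$.

Fix $m$ and a small closed disc about $z_m$. Choose $F$ with $\int F\psi_m=1$, and define

$$\ell(u)=\int_\Omega u\,\psi_mY_q\Big/\int_{-1}^1Y_q^2\,dy .$$

For $z$ in the disc, consider the following problem for a pair $(u,\omega)$:

$$u\ \text{is outgoing with source}\ \omega FY_q,\qquad \ell(u)=\ell_0 .$$

This bordered form of (2) is an analytic Fredholm problem of index zero.

Suppose there were solutions with $\|u\|+|\omega|=1$ and $\ell_0\to0$. Lemma 6 would give a nonzero pair $(\psi,\omega)$ with $\int\psi\psi_m=0$. But the limiting equation implies

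$$\omega=(z-z_m)\int\psi\psi_m .$$

So $\omega=0$, and then $\psi=0$, a contradiction.

For large $q$ the problem with $\ell_0=1$ therefore has a unique, uniformly bounded solution $(u_q(z),\omega_q(z))$, holomorphic in $z$. By the Schur complement formula [12], the zeros of $\omega_q$ are exactly the resonances in the disc, with the same multiplicities.

Lemma 6 shows that $\omega_q(z)\to z-z_m$ uniformly. By Hurwitz's theorem there is exactly one zero. It is simple and tends to $z_m$, which gives (1). At this zero, Lemma 6 gives $\|u_q-\psi_mY_q\|\to0$. All the conclusions thus hold along the chosen sequence.

For each $M$, let $\mathcal F_M$ be the set of $q$ for which the count in the $M$th disc or simplicity fails, or for which

$$q\Big|k_{q,m}-k_q-\frac{\pi m^2}{4na^2q}\Big|+\inf\|u_{q,m}-\psi_mY_q\|>\frac1M\quad\text{for some }m\le M .$$

The infimum is over normalizations of the state. By Lemma 5 and what we have just proved, $\mathcal F_M$ has density zero. Remove a sufficiently long initial segment from each $\mathcal F_M$. The union of what remains then still has density zero, and its complement is $\mathcal Q$. ∎

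## VII. Interpretation by Ray Dynamics

This section is not used in the proofs.

A ray with angle of incidence $\chi$ has $p=n\sin\chi$, so $|p|<1$ is the region of refractive escape. Theorem 1(i) shows that $\mathrm{Im}\,k\to0$ exactly when the boundary field leaves every compact part of that region. This is a precise form of the link between high $Q$ and total internal reflection seen in [1].

At the other edge, a ray with direction $\mathbf e$ carries the weight $g-Z\cdot\mathbf e$ in (14). For vertical rays in the rectangle this weight is $e^{\mp\beta y}$, which exactly cancels the growth of a Fabry–Perot wave. Oblique rays leave the positive remainders in (16). These remainders confine an edge state to angles $O(\lambda^{-1/2})$, where the model (22) applies. Increasing $q$ then sweeps the phases $\theta$ through the torus, so the length of the stadium does not have to be varied.

For $n=2$ the edge is $\gamma=\frac14\ln3\simeq0.275$, and the largest loss reported in [1] is $0.27$. Four of the bouncing-ball states there are $EE_5$, $OE_4$, $EE_7$ and $OE_7$. They have the parities of $q=6$, $m=1,2,3,4$. Their published real parts exceed $\mathrm{Re}\,k_6\simeq4.71$ by about $0.03$, $0.12$, $0.27$ and $0.49$, close to the ratios $1:4:9:16$. For $a=1$ the asymptotic coefficient in (1) is $0.065$, about twice the observed one, so at $q=6$ the agreement is only qualitative.

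## VIII. Summary

For every dielectric stadium with $n>\sqrt3$, we located the lower edge of the TM resonance band and showed that states near it concentrate on bouncing-ball orbits. Near a density-one set of Fabry–Perot points we classified all resonances by two indices, with their positions, multiplicities and limiting patterns. We have not decided whether any large $q$ really must be excluded. The range $n\le\sqrt3$, and a classification of the high $Q$ families at high frequency, also remain open here.
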